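\documentclass[aps,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Minimal paths and internal states for higher order topological phases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A topological action of order $p$ assigns a phase to a closed path which has no linking of lower order with a set of flux tubes. We determine what such a phase demands of the path and of the particle. The numbers of passages of the path around the tubes obey a sharp inequality, which requires at least $p^2$ passages when $p$ different tubes take part. For a local system with finitely many internal states the phase is quantized, and we find exactly how many states are needed to produce it.
\end{abstract}

\maketitle

\section{Introduction}

An interference experiment is sensitive to the way in which the loop formed by its two arms is linked with regions that the particle never enters. For the Aharonov-Bohm effect~\cite{AB}, one turn around one solenoid and a wave function with one component suffice. Buniy and Kephart~\cite{BK} constructed actions $S_{i_1\cdots i_p}$ which measure linking of order $p$. These are additive on the $p$th group $G_p$ of the lower central series of the fundamental group, and were argued~\cite{BK,BK2} to give the phases
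\begin{align}
  \phi=K_p\xi^p\,\Phi_{i_1}\cdots\Phi_{i_p}S_{i_1\cdots i_p}(C),
  \quad C\in G_p, \label{phase}
\end{align}
where $\Phi_i$ are the fluxes and $\xi=e/\hbar c$. The constants $K_p$ were left open, and no local dynamics was given. The suggested paths are nested commutators, whose length grows exponentially with $p$. In this paper we find how short a path can be and which local systems produce the phase.

Let $\ell_i$ be the number of times $C$ crosses a disk spanning the $i$th tube, counted without signs, and let $\ell=\sum_i\ell_i$. We will show that every $C\in G_p$ with $S_{i_1\cdots i_p}(C)\ne0$ satisfies
\begin{align}
  \frac{1}{\ell_{i_1}}+\cdots+\frac{1}{\ell_{i_p}}\le1, \label{main}
\end{align}
whether or not the indices are distinct. For distinct indices this gives $\ell\ge p^2$. The value $p^2$ is attained when $p$ is a power of $2$, and it is within a factor $9/8$ of the minimum for every $p$. We will also show that every nontrivial $C\in G_p$, $p\ge2$, has
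\begin{align}
  \ell\ge3p-2\quad\text{for two tubes},\qquad
  \ell\ge\tfrac52p-1\quad\text{for any number of tubes}. \label{linear}
\end{align}

The closest earlier result is due to Gartside and Greenwood~\cite{GG}. They found the minimal length, which is quadratic, of a Brunnian path, that is, a nontrivial path which becomes trivial when any one tube is removed. A path can carry the phase without being Brunnian. For arbitrary paths in $G_p$, the successive lower bounds on $\ell$ were $p/2$, $p$~\cite{MP}, and most recently $2p$~\cite{Keren}. Equation~(\ref{main}) removes the Brunnian assumption from the quadratic bound, and Eq.~(\ref{linear}) improves the general bound for all $p\ge3$.

As for the particle, a scalar wave function responds only to first order linking~\cite{LD}, while gauge theories with nilpotent groups are known to give phases governed by higher order linking~\cite{NPQ}. For every action of order $p$ involving each of $p$ given tubes once, we will find all numbers $D$ of internal states for which it can be realized, with no assumption on the gauge group. For example, the factor $\exp(i\vartheta S_{1\cdots p})$ with $p\ge2$ occurs if and only if $e^{i\vartheta}$ has finite order $n$ and $n^{p-1}$ divides $D$. Such dimensions are usually computed by the orbit method, which requires the primes involved to exceed $p$~\cite{NPQ,BMS}. Our result has no such condition, and so it includes the simplest case of a sign.

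\section{Topological terms}

Let $M$ be the complement in $\R^3$ of $N$ unknotted and unlinked tubes, spanned by disjoint disks $\Sigma_i$. The group $G=\pi_1(M)$ is free on generators $a_1,\ldots,a_N$. Recording the crossings of a closed path $C$ with the disks gives a word in which $a_i$ and $a_i^{-1}$ together occur $\ell_i$ times. We write $[g,h]=ghg^{-1}h^{-1}$, $G_1=G$, and $G_{p+1}=[G,G_p]$.

The terms of all orders are generated at once by the Magnus expansion. This is the homomorphism $\mu(a_i)=1+X_i$ into power series in noncommuting variables,
\begin{align}
  \mu(C)=1+\sum_{q\ge1}\lambda_q(C),\qquad
  \lambda_q(C)=\sum_{i_1,\ldots,i_q}S_{i_1\cdots i_q}(C)X_{i_1}\cdots X_{i_q}.
\end{align}
On $G_p$, the integers $S_{i_1\cdots i_p}$ are the iterated integrals of the $1$-forms dual to the disks~\cite{Chen}, and they are Milnor's linking invariants~\cite{Milnor}. For distinct indices they take the values $S_{ij}=n_in_j$ on $[a_i^{n_i},a_j^{n_j}]$ and $S_{ijk}=n_in_jn_k$ on $[a_i^{n_i},[a_j^{n_j},a_k^{n_k}]]$, as in Ref.~\cite{BK}. The path $[a_1a_2,[a_1a_2,a_3]]$ is an example which has $S_{123}=1$ and is not Brunnian.

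A Lie polynomial is a linear combination of variables and their iterated brackets, where $[x,y]=xy-yx$. We use the following classical facts~\cite{MKS}. If $C\ne1$, then $\mu(C)\ne1$. A path lies in $G_p$ if and only if $\lambda_q(C)=0$ for $1\le q<p$. The group $G_p/G_{p+1}$ is generated by the iterated commutators of $p$ generators. On $G_p$, the map $\lambda_p$ is additive, and its values are integer combinations of brackets. Finally, $[G_p,G_q]\subset G_{p+q}$, and
\begin{align}
  \lambda_{p+q}([C,C'])=[\lambda_p(C),\lambda_q(C')],
  \quad C\in G_p,\ C'\in G_q. \label{bracket}
\end{align}

The length of a monomial $u$ is its number of factors. Its degree $|u|\in\Z^N$ is the vector whose $i$th component counts the factors $X_i$. We call a polynomial multihomogeneous if each variable occurs the same number of times in all of its monomials. The multihomogeneous parts of a Lie polynomial are Lie polynomials.

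\section{Restrictions}

To obtain Eq.~(\ref{main}), we compare two estimates for the rank of a matrix made of topological terms~\cite{methods}. For a variable $z$ and a monomial $w$, let
\begin{align}
  \p_zw=\sum_{w=uzv}u\otimes v,
\end{align}
where the sum is over the occurrences of $z$, and extend $\p_z$ linearly. For a series $P$ we regard $\p_zP$ as a matrix with rows $u$ and columns $v$, and denote its rank by $t_z(P)$. For $z=X_i$ we write $\p_i$ and $t_i$.

The first estimate comes from the crossings. We have
\begin{align}
  \p_i(PQ)=(\p_iP)(1\otimes Q)+(P\otimes1)(\p_iQ).
\end{align}
Also $\p_i\mu(a_i)=1\otimes1$ and $\p_i\mu(a_i^{-1})=-\mu(a_i^{-1})\otimes\mu(a_i^{-1})$, while the other generators give zero. Each crossing of $\Sigma_i$ thus contributes a matrix of rank one, and $t_i(\mu(C))\le\ell_i$.

Let $C\ne1$, and let $\lambda_q(C)$ be its first nonzero term. We discard the tubes with $\ell_i=0$. We order the vectors $m\in\Z^N$ first by increasing $\sum_im_i$, then by decreasing $\sum_im_i/\ell_i$, and then lexicographically; this order is preserved by translations. Let $k$ be the first degree which occurs in $\mu(C)-1$, and let $P_C$ be the part of that degree. Then $P_C$ is a nonzero multihomogeneous Lie polynomial of length $q$, and $k$ maximizes $\sum_ik_i/\ell_i$ among the degrees in $\lambda_q(C)$.

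The matrix $\p_iP_C$ is a direct sum of blocks, the block $m$ having rows of degree $m$ and columns of degree $k-|X_i|-m$. In each block choose a nonsingular submatrix of maximal size, and consider all the chosen rows and columns in $\p_i\mu(C)$. A row from the block $m$ and a column from the block $m'$ meet at the coefficient of a nonconstant monomial of degree $k+m-m'$. This coefficient is zero when $m$ precedes $m'$. The chosen submatrix of $\p_i\mu(C)$ is therefore block triangular and nonsingular, and so
\begin{align}
  t_i(P_C)\le\ell_i. \label{upper}
\end{align}

The second estimate uses only the Lie property. Let $P$ be any nonzero multihomogeneous Lie polynomial of length $q\ge2$, and let $g$ be a variable which occurs $k_g\ge1$ times in it. For the other variables $z$ and for $e\ge0$, put
\begin{align}
  Y_{z,e}=(\operatorname{ad}g)^ez
  =\sum_{j=0}^e(-1)^{e-j}\binom{e}{j}g^jzg^{e-j}.
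\end{align}
The Lie algebra generated by the $Y_{z,e}$ is preserved by $\operatorname{ad}g$, so together with $g$ it spans all Lie polynomials. Hence $P=P'(Y)$ for a Lie polynomial $P'$.

The product $Y_{z_1,e_1}\cdots Y_{z_n,e_n}g^j$ equals $g^{e_1}z_1\cdots g^{e_n}z_ng^j$ plus monomials with the same $z_1,\ldots,z_n$ and lexicographically smaller $(e_1,\ldots,e_n)$. The products $ug^j$, where $u$ is a monomial in the $Y$'s, are therefore linearly independent. By reading monomials backwards, so are the products $g^jv$. In particular, the $Y$'s can be treated as free variables, and every monomial of $P'$ has length $q'=q-k_g$. If $c(w)$ is the coefficient of $w$ in $P'$, then
\begin{align}
  \p_zP=\sum_{u,v,e}c(uY_{z,e}v)\sum_{j=0}^e(-1)^{e-j}\binom{e}{j}\,
  ug^j\otimes g^{e-j}v. \label{elim}
\end{align}
The tensors on the right are linearly independent, so none of the terms cancel.

We now iterate this step. Allow each variable $z$ to have an arbitrary nonzero degree $|z|\in\Z^N$ with nonnegative components, and let $\nu$ be a linear function on $\R^N$ with positive coefficients. We claim the following. \emph{If all monomials of a nonzero Lie polynomial $P$ have degree $k$, then there are a variable $z$ and nonzero vectors $b_1,\ldots,b_r$, $r\ge0$, with nonnegative integer components such that}
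\begin{align}
  k=|z|+b_1+\cdots+b_r,\qquad
  \nu(b_s)\le\nu(|z|+b_1+\cdots+b_{s-1}), \label{chain}
\end{align}
\emph{and for every $J\subset\{1,\ldots,r\}$ the polynomial $P$ contains a monomial $uzv$ with $|u|=\sum_{s\in J}b_s$.}

The proof is by induction on the greatest length of a monomial in $P$. It is enough to treat one nonzero multihomogeneous part of $P$. If its length is $1$, we take $r=0$. Otherwise, among the variables occurring in it we choose $g$ with the smallest $\nu(|g|)$, and we pass to $P'$, with $|Y_{z,e}|=|z|+e|g|$. Since $P'$ is shorter, the claim gives a variable $Y_{z,e}$ and vectors $b'_1,\ldots,b'_{r'}$. For $P$ we take the variable $z$ and the list which consists of $e$ copies of $|g|$ followed by $b'_1,\ldots,b'_{r'}$. The first $e$ inequalities in Eq.~(\ref{chain}) hold because $\nu(|g|)\le\nu(|z|)$, and the others are those for $P'$. By Eq.~(\ref{elim}), a monomial $uY_{z,e}v$ of $P'$ gives nonzero rows of $\p_zP$ in each of the degrees $|u|+j|g|$, $0\le j\le e$. This supplies all the required sums and proves the claim.

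Apply the claim to $P_C$ with $\nu(m)=\sum_im_i/\ell_i$, and let $X_i$ be the resulting variable. Consider the numbers $\sum_{s\in J}\nu(b_s)$. They run from $0$ to $\nu(k)-1/\ell_i$, and neighboring values differ by at most $1/\ell_i$. Indeed, including $b_s$ adds a translate of the set already obtained, and by Eq.~(\ref{chain}) the translate begins at most $1/\ell_i$ beyond the end of that set. There are consequently at least $\ell_i\nu(k)$ different values. Each belongs to a different nonzero block of $\p_iP_C$, so
\begin{align}
  \ell_i\nu(k)\le t_i(P_C)\le\ell_i.
\end{align}
Thus $\nu(k)\le1$. If $C\in G_p$ and $S_{i_1\cdots i_p}(C)\ne0$, then $q=p$, and by the choice of $k$ the left side of Eq.~(\ref{main}) is at most $\nu(k)$. This proves Eq.~(\ref{main}).

\section{Shortest paths}

If the index $i$ occurs $m_i$ times in a nonzero term of order $p$ on $C\in G_p$, then Eq.~(\ref{main}) and the Cauchy-Schwarz inequality give
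\begin{align}
  \ell\ge\Bigl(\sum_i\sqrt{m_i}\Bigr)^2.
\end{align}
In particular, $S_{1\cdots p}(C)\ne0$ requires $\ell\ge p^2$.

This bound is approached by the known balanced commutators~\cite{GG,Demaine}. Let $2^d\le p<2^{d+1}$, and take a binary tree with $2^{d+1}-p$ leaves at depth $d$ and $2(p-2^d)$ leaves at depth $d+1$. Label the leaves $a_1,\ldots,a_p$ from left to right, and form a commutator at each vertex. By Eq.~(\ref{bracket}), the resulting path lies in $G_p$ and has $S_{1\cdots p}=1$. Each commutator doubles the number of occurrences of a generator, so the number of crossings is
\begin{align}
  \Lambda_p=2^d(3p-2^{d+1})\le\tfrac98p^2.
\end{align}
For $p=2^d$ we have $\Lambda_p=p^2$, and no path in $G_p$ with $S_{1\cdots p}\ne0$ is shorter. For comparison, the nested commutator $[a_1,[a_2,\ldots,a_p]]$ has $3\cdot2^{p-1}-2$ crossings.

We can obtain the exact minimum for every $p$ if all terms of order $p$ with a repeated index vanish on $C$, so that only products of different fluxes appear at this order. Deleting the generators $a_j$ with $j>p$ sets $X_j=0$ and leaves a path with $k=(1,\ldots,1)$. Let $d_j=\lfloor\log_2\ell_j\rfloor$, and apply the claim with $\nu(m)=\sum_jm_j2^{-d_j}$. The vectors $b_s$ now have disjoint supports, so their $2^r$ subset sums are different. For the resulting variable $X_i$, Eq.~(\ref{upper}) gives $r\le d_i$, while Eq.~(\ref{chain}) gives $\nu(k)\le2^r2^{-d_i}$. Hence $\sum_j2^{-d_j}\le1$. Every integer $x$ satisfies $(2^x-2^d)(2^x-2^{d+1})\ge0$, that is, $2^x\ge3\cdot2^d-2^{2d+1}2^{-x}$. Summing over $x=d_1,\ldots,d_p$, we find
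\begin{align}
  \ell\ge\sum_j2^{d_j}\ge3p\,2^d-2^{2d+1}=\Lambda_p.
\end{align}
The balanced commutators are therefore the shortest paths in this class as well.

When indices are repeated many times, a further count is needed to reach Eq.~(\ref{linear}). It rests on the fact that a nonzero Lie polynomial is never a product of two nonconstant polynomials~\cite{PBW}. Let $P=P_C$ have length $q\ge p\ge2$, and eliminate any variable $g$ which occurs in it.

For $1\le s\le q'$, consider the block of $\p_zP$ whose rows contain $f$ factors $g$ and $s-1$ other factors. Let $t(s,f)$ be the sum of the ranks of these blocks over $z\ne g$. For $1\le s<q'$, let $w(s,f)$ be the rank of the matrix $c(uv)$, where $u$ is a product of $s$ of the $Y$'s whose indices $e$ add up to $f$. Since $P'$ does not factor, $\sum_fw(s,f)\ge2$. The entries with $j=e$ in Eq.~(\ref{elim}), stacked for all $z$, reproduce the matrix $c(uv)$. So do the entries with $j=0$, placed side by side, up to the signs of columns. These two observations give, respectively,
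\begin{align}
  t(s,f)\ge w(s,f),\qquad t(s+1,f)\ge w(s,f). \label{nodes}
\end{align}

Fix a monomial $Y_{z_1,e_1}\cdots Y_{z_{q'},e_{q'}}$ of $P'$, and put $f_s=e_1+\cdots+e_s$, $f_0=0$. By Eq.~(\ref{elim}), $t(s,f)\ge1$ for $f_{s-1}\le f\le f_s$. This accounts for $\sum_s(e_s+1)=q$ units of rank. For each $1\le s<q'$, either $w(s,f_s)\ge2$, or $w(s,f)\ge1$ for some $f>f_s$, or $w(s,f)\ge1$ for some $f<f_s$. By Eq.~(\ref{nodes}), the first two cases give an additional unit in some $t(s,f)$ with $f\ge f_s$, and the third gives one in some $t(s+1,f)$ with $f<f_s$. These places are different for different $s$. The total is at least $q+q'-1$, so
\begin{align}
  \sum_{z\ne g}t_z(P)\ge2q-k_g-1. \label{others}
\end{align}

For two tubes, both variables occur in $P$. Adding the two inequalities (\ref{others}) and using Eq.~(\ref{upper}), we obtain $\ell\ge3q-2$. For any number of tubes, $\sum_ik_i/\ell_i\le1$ shows that some variable $g=X_i$ of $P$ has $\ell_i\ge q$. For each $1\le s\le k_i$, the block of $\p_iP$ which cuts at the $s$th occurrence of $g$ has rank at least $2$, since otherwise $P=QgQ'$ would factor. Hence $k_i\le\ell_i/2$, and Eq.~(\ref{others}) gives
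\begin{align}
  \ell\ge\ell_i+2q-k_i-1\ge\tfrac52q-1.
\end{align}
This proves Eq.~(\ref{linear}).

Since $\ell$ is even on $G_2$, the bound for two tubes is $4$, $8$, and $14$ for $p=2$, $3$, and $5$. All three values are attained. The first two are the reduced lengths of $u=[a_1,a_2]$ and $[u,a_2]$. For the third, put $v=[a_1,a_2^{-1}]$. Then $vu\in G_3$, so $[u,v]=[u,vu]$ lies in $G_5$, and $a_1^{-1}[u,v]a_1$ has reduced length $14$.

\section{Quantum phases and internal states}

Consider a particle with $D$ internal states, coupled locally to a gauge field whose strength vanishes in $M$. The effect of the field is its holonomy, a homomorphism $\rho:G\to U(D)$, and every such homomorphism comes from a flat connection~\cite{LD}. Let $2\le p\le N$, and take the general action which involves each of the first $p$ tubes once,
\begin{align}
  S=\sum_\sigma\theta_\sigma S_{\sigma(1)\cdots\sigma(p)},
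\end{align}
where $\sigma$ runs over permutations and the $\theta_\sigma$ are real. We say that the particle realizes $S$ if $\rho(C)$ is the scalar $e^{iS(C)}$ for all $C\in G_p$.

We write $S(C)=\theta(\lambda_p(C))$, where the linear function $\theta$ equals $\theta_\sigma$ on $X_{\sigma(1)}\cdots X_{\sigma(p)}$ and zero on other monomials. For a nonempty $I\subset\{1,\ldots,p\}$, let $L_I$ be the integer span of the brackets which contain each $X_i$, $i\in I$, once and no other variable. Let $E_I\subset G_{|I|}$ be generated by the corresponding commutators of the $a_i$, so that $\lambda_{|I|}$ maps $E_I$ onto $L_I$. If the complement $\bar I$ is also nonempty, put
\begin{align}
  R_I=\{x\in L_I:\ \theta([x,y])\in2\pi\Z\ \text{for all}\ y\in L_{\bar I}\},
  \qquad n_I=|L_I/R_I|.
\end{align}
The pairing $e^{i\theta([x,y])}$ between $L_I/R_I$ and $L_{\bar I}/R_{\bar I}$ is nondegenerate, so $n_I=n_{\bar I}$. We will show that \emph{$S$ can be realized with $D$ internal states if and only if}
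\begin{align}
  D_S=\prod_{\varnothing\ne I\subset\{1,\ldots,p-1\}}n_I \label{dim}
\end{align}
\emph{is finite and divides $D$.} In both directions we use the formula
\begin{align}
  [G:H]=\prod_{s=1}^{p-1}[G_s:(H\cap G_s)G_{s+1}] \label{index}
\end{align}
for a subgroup $H\supset G_p$, which follows from the chain $G=HG_1\supset\cdots\supset HG_p=H$.

Suppose first that $\rho$ realizes $S$. Let $\mathcal F$ consist of the sets $I$ with $1\le|I|<p/2$, together with those with $|I|=p/2$ and $p\notin I$. It contains one set from each complementary pair, so $D_S=\prod_{I\in\mathcal F}n_I$. Put $d=\lfloor p/2\rfloor$, and let $B$ be generated by $G_{d+1}$ and the groups $E_{\bar I}$, $I\in\mathcal F$. This subgroup lies between $G_{d+1}$ and $G_d$, so it is normal. The commutator of two of its generators either lies in $G_{p+1}$, or lies in $G_p$ and has $X_p$ twice in every monomial of $\lambda_p$. In both cases $S$ vanishes on it, and so $\rho(B)$ is abelian.

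The internal space thus splits into joint eigenspaces of $\rho(B)$, which are permuted by $G$. Let $H\supset B$ be the stabilizer of one of them. For $h\in H\cap G_s$ and $b\in E_{\bar I}$, where $I\in\mathcal F$ and $|I|=s$, the operator $\rho([h,b])$ is the identity on this eigenspace. It is also the scalar $e^{iS([h,b])}$. By Eq.~(\ref{bracket}), the component of $\lambda_s(h)$ in $L_I$ must belong to $R_I$. Hence the surjective homomorphism
\begin{align}
  G_s\longrightarrow\prod_{I\in\mathcal F,\ |I|=s}L_I/R_I
\end{align}
defined by $\lambda_s$ vanishes on $(H\cap G_s)G_{s+1}$. By Eq.~(\ref{index}), $D_S$ is finite and divides $[G:H]$, which is the number of eigenspaces in the orbit. Eigenspaces in one orbit have equal dimensions, so $D_S$ divides $D$.

For the converse we use an induced representation~\cite{induced}. In the ring of polynomials with integer coefficients, set to zero all $X_j$ with $j>p$ and all monomials with a repeated variable. For $x\in L_I$ and $y\in L_J$ we then have
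\begin{align}
  (1+x)^{-1}=1-x,\quad (1+x)y(1-x)=y+[x,y],\quad
  [1+x,1+y]=1+[x,y], \label{reduced}
\end{align}
where the left side of the last equation is a group commutator. Let $V=\bigoplus_{I\ni p}L_I$, and let $G^0$ be the group generated by $1+X_j$, $j<p$. Products of elements of $V$ vanish, and conjugation by $G^0$ preserves $V$. Every $\mu(C)$ therefore has a unique form $(1+y)h$ with $y\in V$ and $h\in G^0$.

As internal states we take the distinct functions $\chi_g(y)=\exp[i\theta(gyg^{-1})]$ on $V$, where $g\in G^0$. On wave functions $\psi$ of these states we define
\begin{align}
  (\rho(C)\psi)(\chi_g)=\chi_g(y)\,\psi(\chi_{gh}),\qquad\mu(C)=(1+y)h. \label{model}
\end{align}
Since $\chi_{gh}(y)=\chi_g(hyh^{-1})$, this is well defined and is a unitary representation. For $C\in G_p$ we have $h=1$, and $y$ has length $p$ and commutes with $G^0$. Thus $\rho(C)=e^{iS(C)}$.

The number of states is $[G:H]$, where $H$ is now the stabilizer of $\chi_1$ under the permutation part of Eq.~(\ref{model}). By Eq.~(\ref{reduced}), a commutator of generators has $h=1$ if it contains a repeated index or an index $j\ge p$. For $I\subset\{1,\ldots,p-1\}$, an element of $E_I$ has the image $1+x$ with $x\in L_I$, and it fixes $\chi_1$ exactly when $x\in R_I$. The abelian group $G_s/(H\cap G_s)G_{s+1}$ is therefore generated by the images of these $E_I$ with $|I|=s$, and the image of $E_I$ has order at most $n_I$. By Eq.~(\ref{index}) there are at most $D_S$ states, and by the first part there are exactly $D_S$. Direct sums give all multiples of $D_S$, which completes the proof.

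For $S=\vartheta S_{1\cdots p}$, only the sets $I=\{1,\ldots,s\}$ contribute to Eq.~(\ref{dim}). For these, $\theta([x,y])$ is $\vartheta$ times the product of the coefficients of $X_1\cdots X_s$ in $x$ and of $X_{s+1}\cdots X_p$ in $y$. Both coefficients take all integer values, so $n_I$ is the order $n$ of $e^{i\vartheta}$, and
\begin{align}
  D_S=n^{p-1}.
\end{align}
For instance, $p-1$ internal qubits are necessary and sufficient for the sign $(-1)^{S_{1\cdots p}}$.

We can now return to Eq.~(\ref{phase}). For fixed $D$ there are only finitely many allowed values of $e^{i\vartheta}$. In the systems considered here, Eq.~(\ref{phase}) with distinct indices and $K_p\ne0$ therefore cannot hold exactly for continuously variable fluxes. It does hold for quantized fluxes. Take the model (\ref{model}) with $\vartheta=2\pi/n$, in which $\rho(a_j)^n=1$. Let the $j$th tube carry $m_j$ units of flux, so that its holonomy is $\rho(a_j)^{m_j}$, and set $\xi\Phi_j=2\pi m_j/n$. The substitution $a_j\mapsto a_j^{m_j}$ multiplies $S_{1\cdots p}$ on $G_p$ by $m_1\cdots m_p$, and we obtain Eq.~(\ref{phase}) with
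\begin{align}
  K_p=\Bigl(\frac{n}{2\pi}\Bigr)^{p-1}=\frac{D_S}{(2\pi)^{p-1}}.
\end{align}
The value $(2\pi)^{1-p}$ suggested in Ref.~\cite{BK} is the case $n=1$ of this family, in which the phase factor is trivial.

\section{Conclusions}

Higher order topological phases occur in local quantum systems, at a cost which can be computed. A phase of order $p$ involving $p$ different tubes needs a path with at least $p^2$ crossings, and a particle whose number of internal states is a multiple of $D_S$. The second condition is exact for all $p$. The first is exact when $p$ is a power of $2$, and it is replaced by the exact value $\Lambda_p$ for all $p$ when the terms of order $p$ with repeated indices vanish.

Two questions about paths remain open. We have not shown that $\Lambda_p$ is the minimum without the last assumption; the gap is at most a factor $9/8$. For two tubes, the shortest nontrivial path in $G_p$ has at least $3p-2$ and at most $O(p^{1.45})$ crossings~\cite{Elkasapy}, and our method does not determine the exponent.

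\begin{thebibliography}{99}
\bibitem{Keren} D. Keren, arXiv:2611.28382. The bound $2p$ is proved there for the number of syllables $a_i^n$, and hence for the length. Our improvement concerns the length only.
\bibitem{PBW} For a nonzero polynomial $Q$, let $\delta(Q)$ be the least $n$ such that $Q$ is a linear combination of products of at most $n$ Lie polynomials. By the Poincar\'e-Birkhoff-Witt theorem, the associated graded algebra is a commutative polynomial ring, so $\delta(QQ')=\delta(Q)+\delta(Q')$. Nonzero Lie polynomials have $\delta=1$, and only constants have $\delta=0$.
\bibitem{induced} The construction is the little group method of Wigner and Mackey, applied to the reduced ring introduced by Milnor~\cite{Milnor}. For $p=2$ it gives Weyl's clock and shift matrices. What has to be proved here is that the number of states is exactly $D_S$.
\end{thebibliography}

\end{document}
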